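\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Residues and Pauly's quartics through a canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of C.~Pauly's two theorems on the quartics attached to
nets of canonical divisors on a curve. These quartics are birational to quadric
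bundles whose Steinerian is the canonical curve, and both they and their polar
cubics cut out the curve. The second statement has one exception, for the
quartics in genus $4$, which the proof also determines. The arguments consist
of one determinant expansion and a few computations of residues.
\end{abstract}

\section{Introduction}

Throughout, $C$ is a smooth complex projective curve of genus $g\geq 4$ which
is not hyperelliptic. We write $H=H^0(C,\omega)$ and identify $C$ with its
canonical model in $|\omega|^*=\PP H^*$. Singular points of theta divisors are
a source of equations for this model. The tangent cones at the double points of
Riemann's theta divisor span the quadrics through $C$, by a theorem of M.~Green
\cite{green}. G.~Kempf and F.-O.~Schreyer \cite{ks} recovered $C$ from a
quadric bundle attached to the osculating cone at such a point.

\bigskip

C.~Pauly \cite{pauly} found a counterpart in rank $2$. A base-point-free
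$3$-plane $W\subset H$ determines a rank-$2$ bundle $E_W$ of determinant
$\omega$, and $h^0(E_W)=3$ when $[W]$ avoids a closed subset
$\D\subset\Gr(3,H)$. The theta divisor of $E_W$ in the Jacobian $JC$ then has a
quartic tangent cone $F_W\subset|\omega|^*$ at the origin. Let $P_x(F_W)$ be
its polar cubic with respect to a vector $x$ in the annihilator
$W^\perp\subset H^*$, and let $\Gamma\subset\PP W^*=\PP^2$ be the image of $C$
under the projection $\pi$ from $\PP W^\perp$. We prove the two main results of
\cite{pauly}, Theorems 4.8 and 6.1 there, in the following form.

\bigskip

{\bf (1)} For every $[W]\notin\D$, blowing up $\PP W^\perp$ turns $F_W$ into a
quadric bundle over $\PP^2$ with Hessian curve $\pi_*C$, and each quadric is
singular exactly along the span of the corresponding fibre of $C\to\PP^2$. When
$\Gamma$ has degree $2g-2$, the Steinerian curve is $C$ and the Steinerian map
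is the adjoint map of $\Gamma$. The adjoint map sends $\PP^2$ birationally to
the surface $S_W$ determined by the polar cubics (Theorem \ref{main1}).

\bigskip

{\bf (2)} The common zero set of the cubics $P_x(F_W)$ is $C$. So is that of
the quartics $F_W$, unless $g=4$ and $C$ lies on a quadric cone, in which case
one must add the vertex of the cone (Theorem \ref{main2}).

\bigskip

The wording differs from that of \cite{pauly} in two places. The equality
$\deg\Gamma=2g-2$ is taken for granted in \cite[section 2.1]{pauly}. It can
fail, and there is then no Steinerian map (Remark \ref{degree}). The exception
in (2) is missing from \cite{pauly}, whose statement about quartics is false
for those curves (see Remark \ref{genus4} for a direct check). This exception
is not our discovery. The base locus of the quartic tangent cones to
\emph{all} $2\theta$-divisors of multiplicity $4$ at the origin, a problem
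going back to \cite{vgvg}, is known to be $C$ with one exception; see
\cite{welters}, \cite{bd}, \cite{iz1} and the account in the introduction of
\cite{iz2}.

\bigskip

The only earlier proofs of (1) and (2) that we know are those of \cite{pauly}.
They use Kempf's obstruction theory and second order deformations of sections
to decide whether a point lies on $F_W$. For the base locus of the quartics,
that paper refers to \cite{welters}, and offers as an alternative the double
quadrics of \cite{pp} together with the Enriques--Petri theorem, leaving
trigonal curves and plane quintics to the reader.

We use none of these results. Expanding an evaluation determinant, we obtain
the \emph{value} of $F_W$ on each fibre of $\pi$ as a residue pairing, whose
kernel takes a few lines to find (section 3). This gives (1). For (2), we show
that $F_W$ misses a point $b$ exactly when a certain sum of squares, indexed by
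a hyperplane section of the projection of $C$ from $b$, has maximal rank.
Making the right number of terms dominate shows that this rank is attained
unless the projected curve is rational (section 5). The gonality of $C$ plays
no role. Besides Riemann--Roch and Serre duality, the tools are the general
position theorem and the classical description of adjoint curves.

\bigskip

Several ideas are borrowed. The use of principal parts to compute tangent cones
comes from Kempf \cite{kempf}, \cite{ks}. Our differential $f\wedge s$ is
Pauly's $f_1\wedge f_0$, and formula \eqref{fibre} sharpens his vanishing
criteria \cite[Propositions 4.1 and 4.4]{pauly}. Lemma \ref{inverse} is an
explicit form of \cite[Propositions 4.2 and 5.1]{pauly}, and the argument for
the cubics in section 6 is essentially his. The simplification comes from
Lemma \ref{kernel} and Propositions \ref{cone} and \ref{rank}.

\section{Nets of canonical divisors and rank-$2$ bundles}

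This section fixes notation. The bundles $E_W$ are those of \cite{vgi} and
\cite{pp}.

\subsection{The bundle $E_W$}

Let $W\subset H$ be a $3$-plane without base points. We define $E=E_W$ by the
dual of the evaluation map,
$$0\lra\omega^{-1}\lra W^*\otimes\cO_C\lra E\lra 0,$$
so that $W^*\subset H^0(E)$. A volume form on $W^*$ identifies $\det E$ with
$\omega$. If $e_1,e_2,e_3$ is a basis of $W^*$ of volume $1$ and $a_1,a_2,a_3$
is the dual basis of $W$, then on $C$
\begin{equation}\label{wedge}
a_1e_1+a_2e_2+a_3e_3=0,\qquad
e_2\wedge e_3=a_1,\quad e_3\wedge e_1=a_2,\quad e_1\wedge e_2=a_3.
\end{equation}
Let $\D\subset\Gr(3,H)$ be the Zariski closed set of those $W$ which have a
base point or satisfy $h^0(E_W)\geq4$. For $[W]\notin\D$ we have
$H^0(E)=W^*$. Since $\chi(E)=0$, the locus
$$D(E)=\{\xi\in JC \mid h^0(E\otimes\xi)>0\}$$
is locally defined by the determinant of a square matrix computing the
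cohomology of $E\otimes\xi$. We denote by $F_W$ the leading term of this
determinant at the origin, and also its zero locus in $|\omega|^*$. It is a
form on $T_\cO JC=H^1(\cO)=H^*$, defined up to a scalar. The polar $P_x(F_W)$
is its derivative in the direction $x$.

\bigskip

We write $\pi:H^*\to W^*$ for the restriction map, as well as for the induced
morphism $C\to\Gamma\subset\PP W^*$. For a nonzero $f\in W^*$ put
$$V_f=\ker f\subset W,\qquad \Pi_f=V_f^\perp=\pi^{-1}(\CC f)\subset H^*,$$
and let $Z_f$ be the divisor of zeros of $f$ as a section of $E$. Taking
$e_3=f$ in \eqref{wedge}, we see that $f\wedge\,\cdot:W^*\to H$ has image $V_f$
and kernel $\CC f$. As $W^*$ generates $E$, the divisor $Z_f$ is the base
divisor of the pencil $V_f$. In other words, it is the scheme-theoretic fibre
of $C\to\PP W^*$ over $[f]$.

\subsection{Principal parts}

A class $b\in H^1(\cO)$ is represented by a family $\beta=(\beta_p)_{p\in C}$
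of rational functions, with $\beta_p$ regular at $p$ for almost all $p$. We
call a family \emph{regular} if this holds for all $p$. The representative is
unique up to adding a regular family and a global rational function, and
$$b(u)=\sum_p\Res_p(\beta_pu)\qquad(u\in H).$$
The same conventions apply to families $\sigma=(\sigma_p)$ of rational sections
of $E$. Since $E\cong E^*\otimes\omega$, Serre duality says that there is a
rational section $s$ with $s-\sigma$ regular if and only if
\begin{equation}\label{ml}
\sum_p\Res_p(e\wedge\sigma_p)=0\qquad\text{for all }e\in H^0(E).
\end{equation}
The span of an effective divisor $Z$ is
$\langle Z\rangle=H^0(\omega(-Z))^\perp\subset H^*$. It consists of the classes
having a representative with poles bounded by $Z$, and its dimension is
$\deg Z+1-h^0(\cO(Z))$.

\section{A formula for the quartic $F_W$}

In this section and the next we fix $[W]\notin\D$.

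\subsection{The pairing $B_f$}

Let $0\neq f\in W^*$, and let $b\in\Pi_f$ be represented by $\beta$. Since $b$
vanishes on $V_f=f\wedge H^0(E)$, the family $\beta f$ satisfies \eqref{ml}.
Hence there is a rational section $s$ of $E$ such that
\begin{equation}\label{defs}
s-\beta f\quad\text{is regular.}
\end{equation}
The differential $f\wedge s=f\wedge(s-\beta_pf)$ is regular at every $p$, so it
belongs to $H$. Another choice of $s$ changes it by an element of $V_f$. Adding
a regular family to $\beta$ does not affect \eqref{defs}, and adding a rational
function $\varphi$ replaces $s$ by $s+\varphi f$. Therefore
$$B_f(b,b')=b'(f\wedge s)\qquad(b,b'\in\Pi_f)$$
is a well-defined bilinear form on $\Pi_f$. Note that
$B_{\lambda f}=\lambda^2B_f$ for $\lambda\neq0$.

\begin{lem}\label{kernel}
The form $B_f$ is symmetric. Its kernel is $\langle Z_f\rangle$, and
$\dim\langle Z_f\rangle=\deg Z_f$.
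\end{lem}

\begin{proof}
Let $\beta'$ and $s'$ correspond to $b'$. The differential
$$(s-\beta_pf)\wedge(s'-\beta'_pf)
=s\wedge s'+\beta'_p\,f\wedge s-\beta_p\,f\wedge s'$$
is regular at $p$. Summing residues over $p$ gives
$b'(f\wedge s)=b(f\wedge s')$.

The class $b$ is in the kernel if and only if $f\wedge s\in V_f=f\wedge W^*$.
This means that $s$ can be chosen with $f\wedge s=0$, that is, of the form
$\varphi f$ for a rational function $\varphi$. Now $\varphi f$ satisfies
\eqref{defs} exactly when the poles of $\beta-\varphi$ are bounded by $Z_f$. So
the kernel is $\langle Z_f\rangle$.

Finally, if $\varphi\in H^0(\cO(Z_f))$, then $\varphi f$ is an element of
$H^0(E)=W^*$ whose wedge product with $f$ is zero. Hence $\varphi$ is constant
and $h^0(\cO(Z_f))=1$.
\end{proof}

\subsection{Expansion of the determinant}

\begin{prop}\label{cone}
The locus $D(E)$ is a divisor of multiplicity exactly $4$ at the origin. After
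scaling $F_W$, we have $F_W(b)=B_{\pi(b)}(b,b)$ for all
$b\in H^*\setminus W^\perp$.
\end{prop}

\begin{proof}
Take a general divisor $R=p_1+\dots+p_g$, so that
$h^0(\omega(-R))=h^0(E(-R))=0$. By duality $h^1(E(R))=0$ and $h^0(E(R))=2g$.
Choose a coordinate $z_i$ centred at $p_i$ and a trivialization of $E$ near
$p_i$. For small $t\in\CC^g$ let $q_i$ be the point $z_i=t_i$. The map
$t\mapsto\cO(R-\sum q_i)$ is a chart of $JC$ at the origin. Up to sign, its
differential sends $t$ to the class $b$ of the family $\beta$ equal to
$t_i/z_i$ at $p_i$ and to $0$ elsewhere. In this chart $D(E)$ is defined by the
determinant of the evaluation map
$$\Phi_t:H^0(E(R))\lra(\CC^2)^g,\qquad s\longmapsto\big((z_is)(q_i)\big)_i.$$
The map $\Phi_0$ takes polar parts, so its kernel is $W^*$. By \eqref{ml}, its
image is the annihilator of $W^*$ under the pairing
$$(e,\eta)=\sum_i\frac{e(p_i)\wedge\eta_i}{dz_i}
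\qquad(e\in W^*,\ \eta\in(\CC^2)^g),$$
which therefore identifies its $3$-dimensional cokernel with the dual of $W^*$.
Fix a complement $K$ of $W^*$ in $H^0(E(R))$ and a basis of $K$.

Now fix $t$ with $f=\pi(b)\neq0$ and a basis $e_1,e_2,e_3=f$ of $W^*$ of volume
$1$. A solution $s$ of \eqref{defs} lies in $H^0(E(R))$, and we may take it in
$K$. Near $p_i$ write $s=t_if/z_i+r_i$ with $r_i$ regular, so that
$$z_i(f-\epsilon s)=(z_i-\epsilon t_i)f-\epsilon z_ir_i.$$
Evaluating at $z_i=\epsilon t_i$, we find
\begin{align*}
\Phi_{\epsilon t}(e_j)&=\epsilon\,\eta^j+O(\epsilon^2),
 &\eta^j&=\big(t_ie_j(p_i)\big)_i\qquad(j=1,2),\\
\Phi_{\epsilon t}(f-\epsilon s)&=\epsilon^2\eta^3+O(\epsilon^3),
 &\eta^3&=-\big(t_ir_i(p_i)\big)_i.
\end{align*}
Replacing the basis vector $f$ by $f-\epsilon s$ does not change the
determinant, and $\Phi_0$ maps the basis of $K$ to a basis of $\im\Phi_0$.
Hence
$$\det\Phi_{\epsilon t}
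=c\,\epsilon^4\det\big((e_k,\eta^j)\big)_{1\leq k,j\leq3}+O(\epsilon^5),$$
where $c\neq0$ does not depend on $t$. We have
$(e_k,\eta^j)=b(e_k\wedge e_j)$ for $j=1,2$, and
$(f,\eta^3)=-b(f\wedge s)$ because $f\wedge r_i=f\wedge s$. As $b$ restricts to
$e_3$ on $W$, the relations \eqref{wedge} show that the last determinant is
$$\begin{vmatrix}0&1&*\\-1&0&*\\0&0&-b(f\wedge s)\end{vmatrix}=-B_f(b,b).$$
This holds for a dense set of $t$, so it determines the Taylor expansion of
$\det\Phi_t$ up to degree $4$. The quartic term is nonzero, since $B_f$ is
nondegenerate for $[f]\notin\Gamma$ by Lemma \ref{kernel}.
\end{proof}

The map $\Phi_t$ varies holomorphically with $[W]\notin\D$, hence so does
$F_W$. For $b\in\Pi_f$ with $\pi(b)=\lambda f$ and for $x\in W^\perp$, the
proposition gives
\begin{equation}\label{fibre}
F_W(b)=\lambda^2B_f(b,b),\qquad P_x(F_W)(b)=2\lambda^2B_f(b,x).
\end{equation}
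Indeed, the first identity extends to $\lambda=0$ by continuity, and the second
is its derivative in the direction $x$, along which $\lambda$ is constant.

\section{The Hessian and the Steinerian of $F_W$}

Complete the basis $a=(a_1,a_2,a_3)$ of $W$ to a basis of $H$ by
$y=(y_1,\dots,y_{g-3})$, and use $(a,y)$ as coordinates on $H^*$. By
\eqref{fibre}, the quartic has degree at most $2$ in $y$. We write
$$F_W=A(a)+2\,{}^tL(a)\,y+{}^ty\,N(a)\,y,\qquad
M=\begin{pmatrix}A&{}^tL\\L&N\end{pmatrix},$$
where $N$ is symmetric and the entries of $A$, $L$, $N$ have degrees $4$, $3$,
$2$. Then $M(f)$ is the matrix of $B_f$ in the coordinates $(\lambda,y)$ of
$\Pi_f$, and $N(f)$ is that of its restriction to $W^\perp$. The cubics
$P_x(F_W)$, for $x\in W^\perp$, are the linear combinations of the entries of
$L+Ny$. Following \cite[Proposition 4.6]{pauly}, we denote by $S_W$ the closure
of the set of their common zeros outside the cone over $\Gamma$ with vertex
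$\PP W^\perp$.

\bigskip

The blow-up of $|\omega|^*$ along $\PP W^\perp$ is the projective bundle over
$\PP W^*$ with fibres $\PP\Pi_f$, and its exceptional divisor is $\lambda=0$.
Subtracting twice this divisor from the pull-back of $F_W$ leaves a quadric
bundle $\tilde F_W\to\PP W^*$, whose fibre over $[f]$ is defined by $B_f$. Its
\emph{Hessian curve} is the divisor $\det M=0$. If the general singular fibre
has only one singular point, the rational map from the Hessian curve which
picks out that point is the \emph{Steinerian map}, and the closure of its image
is the \emph{Steinerian curve}. Since $C$ does not meet $\PP W^\perp$, we
identify it with its proper transform.

\bigskip

When $C\to\Gamma$ is birational, the \emph{adjoint forms} of $\Gamma$ are the
forms of degree $\deg\Gamma-3=2g-5$ whose restriction to $\Gamma$ lies in the
conductor
$$\mathfrak c=\{h\in\cO_\Gamma\mid h\cdot\pi_*\cO_C\subset\cO_\Gamma\}.$$
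They make up a space of dimension $g$ and cut the complete canonical series on
$C$, apart from a fixed divisor \cite[Chapter I, Appendix A]{acgh}. They thus
define the \emph{adjoint map}
$\mathrm{ad}:\PP W^*\dashrightarrow|\omega|^*$, normalized so that
$\mathrm{ad}\circ\pi$ is the identity on $C$.

\begin{thm}\label{main1}
Let $[W]\notin\D$ and let $d$ be the degree of $\pi:C\to\Gamma$.
\begin{enumerate}
\item The quartic $F_W$ and the cubics $P_x(F_W)$, $x\in W^\perp$, contain $C$
and are singular along $\PP W^\perp$.
\item The singular locus of the fibre of $\tilde F_W$ over $[f]$ is
$\PP\langle Z_f\rangle$, of dimension $\deg Z_f-1$. The Hessian curve is
$\pi_*C=d\,\Gamma$.
\item Suppose that $\deg\Gamma=2g-2$, i.e., $d=1$. Then the Steinerian curve is
$C$, the Steinerian map is the restriction of $\mathrm{ad}$ to $\Gamma$, and
$\mathrm{ad}$ maps $\PP W^*$ birationally to $S_W$.
\end{enumerate}
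\end{thm}

\begin{proof}
If $b$ represents a point $p\in C$ and $f=\pi(b)$, then $p\in Z_f$, so
$b\in\ker B_f$. By \eqref{fibre}, the quartic and the cubics vanish at $b$.
They all lie in the ideal $(a_1,a_2,a_3)^2$, which completes part 1.

The first assertion of part 2 is Lemma \ref{kernel}. It shows that the zero set
of $\det M$ is the irreducible curve $\Gamma$, of degree $(2g-2)/d$. Since
$\det M$ has degree $4+2(g-3)=2g-2$, its divisor is $d\,\Gamma$.

Let $d=1$. For a general $p\in C$ and $[f]=\pi(p)$ we have $Z_f=p$. So the
Steinerian map is the inverse of $\pi:C\to\Gamma$, which gives the first two
assertions of part 3. Moreover $\ker B_f=\langle p\rangle$ is a complement of
$W^\perp$ in $\Pi_f$, so $N(f)$ is invertible. Thus $\delta=\det N$ is not
identically zero on $\Gamma$. Let $\delta_1,\dots,\delta_{g-3}$ be the entries
of $-\delta N^{-1}L$, which are forms of degree $2g-5$, and put
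$$\alpha=(a_1\delta:a_2\delta:a_3\delta:\delta_1:\dots:\delta_{g-3}):
\PP W^*\dashrightarrow|\omega|^*.$$
This is a rational section of the projection. At a point where $\det M\neq0$
the matrix $(L\ N)$ has rank $g-3$, so the system $L+Ny=0$ is solvable only if
$\delta\neq0$, and its solution is then given by $\alpha$. Hence $\alpha$ maps
$\PP W^*$ birationally to $S_W$.

It remains to see that $\alpha=\mathrm{ad}$. By part 1 we have
$\delta_i=\delta y_i$ on $C$. So $\alpha\circ\pi$ is the identity on $C$, and
the $g$ components of $\alpha$ restrict to a basis of $\delta H$. It is
therefore enough to show that they are adjoint forms. The equality
$\dim\langle Z_f\rangle=\deg Z_f$ says that $H\to H^0(\omega|_{Z_f})$ is onto
for every $f$. By Nakayama's lemma, $H$ generates the $\cO_\Gamma$-module
$\pi_*\omega=(\pi_*\cO_C)(1)$. As $\delta H$ consists of restrictions of forms
on $\PP W^*$, it follows that $\delta$ lies in the conductor. The conductor is
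an ideal of $\pi_*\cO_C$, so the elements of $\delta H$ lie in it too.
\end{proof}

\begin{rem}\label{degree}
If $d>1$, part 2 shows that no fibre has an isolated singular point, so there
is no Steinerian map. This case occurs. Take the genus $4$ curve
$y^2=q(a)$, $G(a)=0$, for a general conic $q$ and a general cubic $G$, and
$W=\langle a_1,a_2,a_3\rangle$. Then $d=2$, and $[W]\notin\D$ because
$H^0(E_W)$ is the kernel of the surjection $W\otimes H\to H^0(\omega^2)$.

The divisor $\tilde F_W$ is the proper transform of $F_W$ unless $N=0$. Since
$\det M\neq0$, the latter forces $g=4$ and $\det M=-L^2$, hence $d>1$.
\end{rem}

\begin{rem}
Reading off adjoint forms from the minors of a determinantal equation is a
classical device; compare \cite{as} and \cite{cat}.
\end{rem}

\section{The residue cubic of a base-point-free pencil}

Let $v_1,v_2\in H$ have no common zero and let $V=\langle v_1,v_2\rangle$. We
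consider the symmetric trilinear form on $H$
$$\Psi(u_1,u_2,u_3)=\sum_{v_1(p)=0}\Res_p\frac{u_1u_2u_3}{v_1v_2},$$
and we put $\Psi_w=\Psi(w,\cdot,\cdot)$. The form $\Psi$ vanishes when an
argument equals $v_1$, and also, by the residue theorem, when an argument
equals $v_2$. So it descends to $H/V$. Being a contour integral, it depends
holomorphically on $(v_1,v_2)$. Up to a scalar it is the cubic $\Psi_V$ of
\cite[section 5]{pauly}, whose presentations as a sum of cubes are studied in
\cite{ir}. We need only the formula above.

\begin{lem}\label{inverse}
Let $w\in H\setminus V$ and $W=V\oplus\CC w$. Let $e_1,e_2,e_3=f$ be the basis
of $W^*$ dual to $v_1,v_2,w$, taken to have volume $1$. Then $[W]\notin\D$ if
and only if $\Psi_w$ is nondegenerate on $H/V$. In that case $B_f$ is the
inverse form on $\Pi_f=(H/V)^*$, that is,
$$B_f(b,b')=b'(u)\qquad\text{whenever}\qquad b=\Psi_w(u,\cdot).$$
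\end{lem}

\begin{proof}
For $u\in H$, the relations \eqref{wedge} show that the rational section
$$s=-\frac{u}{v_1}\,e_2=\frac{u}{v_2}\,e_1+\frac{uw}{v_1v_2}\,f$$
satisfies $f\wedge s=u$. Let $\beta_p$ be $uw/(v_1v_2)$ at the zeros of $v_1$
and $0$ elsewhere. Then $s-\beta f$ is regular, and the class of $\beta$ is
$\Psi_w(u,\cdot)$. Up to sign, $u\mapsto\Psi_w(u,\cdot)$ is therefore the
coboundary map $H\to H^1(\cO)$ of the sequence
$$0\lra\cO\stackrel{f}{\lra}E\stackrel{f\wedge}{\lra}\omega\lra0,$$
which is exact because $Z_f=0$. So $h^0(E)=3$ exactly when the kernel of
$\Psi_w$ is $V$. In that case $B_f(b,b')=b'(f\wedge s)=b'(u)$.
\end{proof}

We shall use the general position theorem \cite[p.~109]{acgh}: a general
hyperplane meets an irreducible nondegenerate curve of degree $m$ in $\PP^r$,
$r\geq2$, in $m$ distinct points, any $r$ of which are linearly independent.

\begin{prop}\label{rank}
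Let $U\subset H$ be a base-point-free subspace of dimension $n+2\geq3$, and let
$C'$ be the normalization of the image of $C$ in $\PP U^*$. Consider the
triples $(v_1,v_2,w)\in U\times U\times H$ such that $v_1$ and $v_2$ have no
common zero.
\begin{enumerate}
\item If $C'$ is rational, then $\Psi_w$ is zero on $U$ for every triple.
\item Otherwise $\Psi_w$ is nondegenerate on $U/V$ for a dense open set of
triples.
\end{enumerate}
\end{prop}

\begin{proof}
We view the elements of $U$ as sections of $\cO_{C'}(1)$. For $u,u'\in U$, the
quotient $uu'/(v_1v_2)$ is a function on $C'$. If $\Tr w$ denotes the trace of
$w$ under $C\to C'$, a regular differential on $C'$, we get
$$\Psi_w(u,u')=\sum_{q\in C',\ v_1(q)=0}
\Res_q\Big(\frac{uu'}{v_1v_2}\,\Tr w\Big).$$
If $C'$ is rational then $\Tr w=0$, whence part 1.

The triples form a connected complex manifold on which $\Psi_w$ varies
holomorphically. For part 2 it is thus enough to find one triple for which
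$\Psi_w$ has rank at least $n$ on $U$. Let $w$ be the pull-back of a nonzero
regular differential on $C'$, so that $\Tr w\neq0$. A general $v_1\in U$ has
simple zeros $q_1,\dots,q_m$ on $C'$, none of which is a zero of $\Tr w$, and
any $n+1$ of which impose independent conditions on $U$. So there is a $v\in U$
which vanishes at $q_1,\dots,q_n$ and at no other $q_j$. Choose $v'\in U$
vanishing at no $q_j$, and use it to trivialize $\cO_{C'}(1)$ at these points.
For small $\epsilon\neq0$ the section $v_2=v+\epsilon v'$ has no zero in common
with $v_1$, and
$$\Psi_w(u,u')=\sum_{j=1}^m\frac{c_j}{v(q_j)+\epsilon}\,u(q_j)\,u'(q_j),$$
with nonzero constants $c_j$ independent of $\epsilon$. As $\epsilon\to0$, the
form $\epsilon\Psi_w$ tends to $\sum_{j\leq n}c_j\,u(q_j)\,u'(q_j)$, which has
rank $n$.
\end{proof}

Taking $U=H$ and applying Lemma \ref{inverse}, we recover a well-known fact.

\begin{cor}\label{proper}
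The closed set $\D$ is not the whole of $\Gr(3,H)$.
\end{cor}

\section{Common zeros of the cubics and of the quartics}

Let $|F_4|$ and $|F_3|$ be the linear systems spanned by the $F_W$ and by the
$P_x(F_W)$ respectively, for $[W]\notin\D$ and $x\in W^\perp$. As in
\cite{pauly}, base loci are regarded as sets.

\begin{thm}\label{main2}
The base locus of $|F_3|$ is $C$. The base locus of $|F_4|$ is also $C$, except
when $g=4$ and the quadric through $C$ is a cone. In that case it is the union
of $C$ and the vertex of the cone.
\end{thm}

\begin{proof}
Both loci contain $C$ by Theorem \ref{main1}. Let $[b]\in|\omega|^*\setminus C$,
so that the hyperplane $H_b=\ker b\subset H$ has no base point. Let $\Omega$ be
the set of triples $(v_1,v_2,w)\in H_b\times H_b\times H$ such that $v_1$ and
$v_2$ have no common zero, $b(w)\neq0$, and $v_1,v_2,w$ span a $3$-plane $W$
with $[W]\notin\D$. Every $3$-plane has a basis in $H_b\times H_b\times H$.
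With Corollary \ref{proper}, this shows that each of the three conditions
defines a nonempty Zariski open set. Hence $\Omega$ is open and dense, and a
general $W$ comes from a triple in $\Omega$.

For a triple in $\Omega$, Lemma \ref{inverse} provides $u\in H\setminus V$ with
$\Psi_w(u,\cdot)=b$. Since $\pi(b)=b(w)f$, formula \eqref{fibre} becomes
\begin{equation}\label{values}
F_W(b)=b(w)^2\,b(u),\qquad P_x(F_W)(b)=2\,b(w)^2\,x(u).
\end{equation}

\bigskip

Suppose that $[b]$ is a base point of $|F_3|$. Then $x(u)=0$ for all
$x\in W^\perp$, so $u$ is a nonzero multiple of $w$ modulo $V$. Hence
$\Psi(w,w,h)=0$ for all $h\in H_b$. Keeping $v_1,v_2$ fixed, we have this
identity for an open set of $w$, and so for all $w$. Polarizing it in $w$ shows
that $H_b$ lies in the kernel of every $\Psi_w$. But for a triple in $\Omega$
that kernel is $V$, while $\dim H_b=g-1\geq3$. This contradiction settles the
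case of $|F_3|$.

\bigskip

We turn to $|F_4|$. For the nondegenerate form $\Psi_w$ on $H/V$, the
orthogonal of the hyperplane $H_b/V$ is spanned by $u$. By \eqref{values},
$$F_W(b)=0\iff u\in H_b\iff\Psi_w\text{ is degenerate on }H_b/V.$$
Apply Proposition \ref{rank} to $U=H_b$, so that $C'$ is the normalization of
the projection of $C$ from $[b]$. If $C'$ is not rational, then $F_W(b)\neq0$
for some triple in $\Omega$. If $C'$ is rational, then $F_W(b)=0$ for general
$W$, and by continuity for all $[W]\notin\D$.

It remains to decide when $C'$ is rational. In that case $C\to C'$ has degree
$k\geq3$, because $C$ is not hyperelliptic. The projected curve spans
$\PP^{g-2}$, so its degree $(2g-2)/k$ is at least $g-2$. This forces $g=4$ and
$k=3$. The projected curve is then a conic, and the unique quadric through $C$
is a cone with vertex $[b]$. Conversely, suppose that $g=4$ and that the
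quadric is a cone. Its vertex is not on $C$, which is the smooth complete
intersection of the cone with a cubic, and $C$ projects from the vertex onto a
conic.
\end{proof}

\begin{rem}\label{genus4}
The exception can be checked without section 5. Let $g=4$ and let $W$ be
general. Then $\Gamma$ is a sextic, and we can choose $y$ so that the quadric
through $C$ is $y^2-q(a)$. On $C$ we have $L+Ny=0$ and $F_W=0$, hence $A=Nq$. A
plane quartic cannot contain $\Gamma$, so $A=Nq$ identically and
$$F_W=N\,(y^2+q)+2Ly.$$
At a singular point of the quadric both $y$ and $q$ vanish, and so does $F_W$.
\end{rem}

\section{Remaining questions}

The proof of Theorem \ref{main2} examines one point at a time. It does not
decide whether $|F_3|$ and $|F_4|$ cut out $C$ as a scheme; for the system of
all quartic tangent cones the scheme structure is determined in \cite{iz1}. Nor
does it give the dimensions of $|F_3|$ and $|F_4|$, which are asked for in
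\cite[section 7]{pauly}. One may hope to approach both problems through the
values \eqref{values}.

\end{document}
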